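\documentstyle[prl,aps]{revtex}
\begin{document}
\draft

\title{Pump limits and minimum holding intensity of semiconductor resonator solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far pumping can lower the coherent intensity that holds a spatial soliton, in the two-dimensional rate equation model of a semiconductor resonator. A Lyapunov functional and a bifurcation argument give the exact set of pump rates, below the laser threshold, at which solitons exist. Below transparency the holding intensity has a floor that no pump or detuning can remove. Above transparency solitons require a linewidth enhancement factor larger than $\sqrt3$, and their minimum holding intensity vanishes as the cube of the distance to the laser threshold. For strong self-focusing and suitably scaled carrier diffusion we prove that stable bright solitons attain this cube law.
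\end{abstract}

Solitons in semiconductor resonators are candidates for movable optical bits \cite{models}. The light that holds them also heats the material, which slows their switching and motion. Taranenko, Weiss and Stolz \cite{tws} lowered the holding intensity by almost a factor of ten through optical pumping, and left open how small it can become and how closely transparency can be approached. Later simulations showed the soliton domain vanishing near transparency and returning above it \cite{tw}, and solitons were demonstrated in amplifiers just below the laser threshold \cite{barland}. Soliton lasers need no holding beam, but use an added feedback element or absorber \cite{csl}.

The closest rigorous results known to us concern the one-dimensional Lugiato--Lefever equation. There, strong two-photon absorption excludes periodic patterns \cite{gmr}, and weakly damped solitons are stable \cite{bengel}. In two dimensions, the stability of resonator solitons has been studied numerically \cite{firth,wd}, and a computer-assisted stability proof exists for a Swift--Hohenberg pattern \cite{cadiot}. Here we treat the questions of \cite{tws} analytically, in two dimensions and with the carrier dynamics retained.\\

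The model of \cite{tws} for the field $E$ and carrier density $N$ is
\begin{eqnarray}
\partial_tE&=&E_{\rm in}-[1+\eta+C\,{\rm Im}(\alpha)(1-N)]E
-i[\theta-C\,{\rm Re}(\alpha)N-\nabla^2]E,\nonumber\\
\partial_tN&=&P-\gamma[N-|E|^2(1-N)-d\nabla^2N].
\label{model}
\end{eqnarray}
Here $P$ is the pump, $\theta$ the detuning and $Y=|E_{\rm in}|^2$ the holding intensity. We assume that $\kappa=1+\eta$, $C\,{\rm Im}(\alpha)$, $\gamma$ and $d$ are positive, and put
\[
h=-\frac{{\rm Re}(\alpha)}{{\rm Im}(\alpha)},\qquad
\rho=\sqrt{1+h^2},\qquad
g=\frac{C\,{\rm Im}(\alpha)}{\kappa}\Big(1-\frac P\gamma\Big),\qquad
\epsilon=1+g .
\]
Thus $h$ is the linewidth enhancement factor, and $\epsilon$ is proportional to the distance of $P$ from the laser threshold. Transparency is at $\epsilon=1$. Throughout, $\epsilon>0$.

By a soliton we mean a nonuniform solution that differs from a steady plane wave by a continuous function of time with values in the Sobolev space $H^2$ of the plane, and that repeats itself after some time up to a shift or rotation. This covers resting, drifting, rotating and breathing structures, stable or not. Let $Y_{\min}$ be the infimum of $Y$ over all solitons and all detunings at a given pump. We find the following.

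i) {\it For every $\gamma$ and $d$, solitons exist for some $\theta$ and $E_{\rm in}$ if and only if}
\begin{equation}
\rho\,|\sqrt\epsilon-1|>2 .
\label{window}
\end{equation}

ii) {\it When (\ref{window}) holds, let $I_-<I_+$ be the roots of $(1+I)^2+g=\rho|g|I$, and put}
\begin{equation}
Y_\pm=2\kappa^2g^2\rho\,(\rho+{\rm sgn}\,g)\,\frac{I_\pm^3}{(1+I_\pm)^4}.
\label{Ypm}
\end{equation}
{\it There are resting bright solitons with $Y$ arbitrarily close to $Y_-$, and dark ones with $Y$ arbitrarily close to $Y_+$. Below transparency $Y_{\min}\ge27\kappa^2/\rho^2$. Above transparency, where (\ref{window}) forces $\rho>2$,}
\begin{equation}
\frac{4\rho^4}{(\rho^2-4)^3}\,\kappa^2\epsilon^3\le Y_{\min}\le Y_-
=\frac{2\rho(\rho-1)}{(\rho-2)^3}\,\kappa^2\epsilon^3\,[1+O(\epsilon)] .
\label{cube}
\end{equation}

iii) {\it For every sufficiently small $D>0$ there are positive constants $h_*,c_*,Y_*$, depending only on $D$, with this property. If $h\ge h_*$, $\epsilon\le c_*\min(1,\gamma/\kappa)$ and $d=D/(\kappa\epsilon)$, then for suitable $\theta$ and $E_{\rm in}$ with}
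\[
Y\le Y_*\kappa^2\epsilon^3/h
\]
{\it there is a radial bright soliton on a stable background. Every small $H^2$ perturbation of it relaxes exponentially to a shifted copy.}

The lower bound in (\ref{cube}) is independent of $d$. At fixed $h\ge h_*$, the stable solitons of iii) therefore reach arbitrarily low holding intensities with the best possible exponent.\\

We first exclude solitons. At $P=\gamma$ a solution bounded for all times has $N=1$, so the field is linearly damped and there is no soliton. Otherwise we write $1-N=(1-P/\gamma)\nu$ and obtain
\begin{eqnarray}
\partial_tE&=&E_{\rm in}-(\kappa+i\delta+\chi\nu)E+i\nabla^2E,\nonumber\\
\partial_t\nu&=&\gamma[1-(1+|E|^2)\nu+d\nabla^2\nu],
\label{red}
\end{eqnarray}
where $\delta=\theta-C\,{\rm Re}(\alpha)$ and $\chi=\kappa g(1-ih)$. A plane wave $E_0$ of intensity $I$ satisfies
\begin{equation}
\nu_0=\frac1{1+I},\qquad Y=I|T|^2,\qquad
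T=\kappa+i\delta+\frac{\chi}{1+I},\qquad
{\rm Re}\,T=\kappa z,\qquad z=\frac{\epsilon+I}{1+I}.
\label{plane}
\end{equation}

A soliton extends to a solution bounded for all times, so $0\le\nu\le1$ by the maximum principle. If $E_{\rm in}=0$, then $E_0=0$ and $\int|E|^2$ decays, because $1+g\nu\ge\min(1,\epsilon)$. Hence we may assume $I>0$. The strong maximum principle and the limit $\nu\to\nu_0$ at infinity then keep $\nu$ in a compact subinterval of $(0,1)$.

The deviations $u=E-E_0$ and $m=\nu-\nu_0$ obey
\begin{eqnarray}
\partial_tu&=&-(\kappa+i\delta+\chi\nu)u-\chi E_0m+i\nabla^2u,\nonumber\\
\gamma^{-1}\partial_tm&=&-(1+I)m-\nu[2\,{\rm Re}(E_0\bar u)+|u|^2]+d\nabla^2m .
\label{dev}
\end{eqnarray}
Put $J=1/\nu-1$ and $s=|\chi|\sqrt{I/J}$, and define $G(\nu)$ by $G(\nu_0)=0$ and
\[
G'(\nu)=\frac{sm}{2\nu}=\frac{|\chi|\sqrt I}{2(1+I)}\,\frac{I-J}{\sqrt J}.
\]
The right side decreases with $J$, so $G''>0$. For the functional $V=\int[|u|^2/2+G(\nu)/\gamma]$, Eq.~(\ref{dev}) gives
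\begin{equation}
\dot V=-\int\big[W+d\,G''(\nu)|\nabla\nu|^2\big],\qquad
W=a_1|u|^2+m\,{\rm Re}[(\chi+s)E_0\bar u]+a_2m^2,
\label{lyap}
\end{equation}
with $a_1=\kappa(1+g\nu)+sm/2$ and $a_2=s(1+I)/(2\nu)>0$. Detuning and diffraction have dropped out. Using $(1+I)m/\nu=I-J$ and $s^2J=I|\chi|^2$, we find
\begin{equation}
4a_1a_2-I|\chi+s|^2=2s\kappa\big[(1+I)J-\rho|g|\sqrt{IJ}+\epsilon+I\big].
\label{disc}
\end{equation}
The bracket is a quadratic in $\sqrt J$. It is nonnegative for all $J$ unless
\begin{equation}
\rho^2g^2I>4(\epsilon+I)(1+I).
\label{crit}
\end{equation}
Suppose that (\ref{crit}) fails, so that $W\ge0$. A soliton returns to its initial value of $V$, so (\ref{lyap}) forces $\nabla\nu=0$ and hence $m=0$. Then $W=\kappa z|u|^2$, and $u=0$ as well. Thus the background of every soliton obeys (\ref{crit}).

Since $(\epsilon+I)(1+I)\ge(1+\sqrt\epsilon)^2I$, condition (\ref{crit}) implies (\ref{window}). It can also be written as $\rho^2(z-1)^2I>4z$, so (\ref{plane}) gives
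\[
Y\ge\kappa^2z^2I>\frac{4\kappa^2z^3}{\rho^2(z-1)^2}.
\]
Below transparency $z>1$, and the right side has its minimum $27\kappa^2/\rho^2$ at $z=3$. Above transparency $\epsilon<z<1$ and $I=(z-\epsilon)/(1-z)$. Condition (\ref{crit}) then gives $\rho^2(z-\epsilon)>4z$, that is, $z>\rho^2\epsilon/(\rho^2-4)$. Together with $Y>4\kappa^2z^3/\rho^2$, this proves the lower bound in (\ref{cube}).\\

To construct solitons we use the following known facts \cite{ground}. For $n=2,3$ the planar equation $\nabla^2\Phi-\Phi+\Phi^n=0$ has a positive, radial, exponentially decaying solution $\Phi_n$. The operator $1-\nabla^2-n\Phi_n^{n-1}$ has exactly one negative eigenvalue, and its kernel is spanned by the two derivatives $\partial_j\Phi_n$.

Assume (\ref{window}). This is precisely the condition for $I_\pm$ to be positive and distinct. With $Z=\kappa+i\delta+\chi/(1+I)^2$, the slope of the plane wave characteristic is
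\[
Y'(I)=|Z|^2-\frac{|\chi|^2I^2}{(1+I)^4}
=({\rm Im}\,Z)^2+\kappa^2\,\frac{[(1+I)^2+g]^2-\rho^2g^2I^2}{(1+I)^4}.
\]
Choose $I_c=I_\pm$ and fix $\delta$ so that ${\rm Im}\,Z=0$ at $I_c$. Then $Y'(I_c)=0$ and $\pm Y''(I_c)>0$. At this switching point $T=(|\chi|+\chi)I_c/(1+I_c)^2$, which gives $Y(I_c)=Y_\pm$.

We bifurcate from this point by a Fourier multiplier argument like that of \cite{st}. Take the background $E_0=\sqrt I$ with $I=I_c\pm\ell^2$ and $\ell$ small. For $w=({\rm Re}\,u,{\rm Im}\,u,m)$, the stationary form of (\ref{dev}) is $Mw={\cal N}_2(w)+{\cal N}_3(w)$, with quadratic and cubic terms on the right. The linear part has the symbol
\[
(u,m)\mapsto\big((T+ik^2)u+\chi\sqrt I\,m,\ \ 2\nu_0\sqrt I\,{\rm Re}\,u+(1+I+dk^2)m\big),
\]
whose determinant is
\[
\det M=(1+I)[Y'+2k^2\,{\rm Im}\,Z+k^4]+dk^2|T+ik^2|^2 .
\]
Here $Y'=|Y''(I_c)|\ell^2+O(\ell^4)$ and ${\rm Im}\,Z=O(\ell^2)$. Hence $\det M\ge{\rm const}\,(\ell^2+k^2)(1+k^4)$ with a positive constant, while the cofactors are $O(1+k^4)$. At $\ell=k=0$ the matrix has rank two, so its adjugate has the form $e\,e_*^{\top}$. It follows that
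\[
\ell^2M^{-1}(\ell k)\to\frac{e\,e_*^{\top}}{c_0+c_1k^2},\qquad
c_0=(1+I_c)|Y''(I_c)|,\qquad c_1=d|T|^2 .
\]
The convergence is uniform in $k$, since both sides are $O(1/(1+k^2))$.

Substituting $w(x)=\ell^2\tilde w(\ell x)$ gives the fixed point problem $\tilde w=\ell^2M^{-1}[{\cal N}_2(\tilde w)+\ell^2{\cal N}_3(\tilde w)]$ on radial $H^2$ functions. The map and its derivative are continuous down to $\ell=0$. There the problem reduces to
\begin{equation}
\tilde w=\zeta e,\qquad (c_0-c_1\nabla^2)\zeta=c_2\zeta^2,\qquad c_2=e_*^{\top}{\cal N}_2(e).
\label{fold}
\end{equation}
To see that $c_2\ne0$, note that the same $E_{\rm in}$ supports a second plane wave, of intensity $I_c\mp\ell^2+O(\ell^4)$. As $\ell\to0$ it yields a nonzero constant solution of (\ref{fold}), which must be $c_0/c_2$.

Equation (\ref{fold}) is therefore solved by $\zeta=(c_0/c_2)\Phi_2(\sqrt{c_0/c_1}\,x)$. The linearized fixed point problem is the identity minus a compact operator, and it has no radial kernel. The implicit function theorem now gives a soliton for every small $\ell$. Its center deviates from the background in the direction of the second plane wave, so it is bright at $I_-$ and dark at $I_+$. Finally, $I_-=\epsilon/(\rho-2)+O(\epsilon^2)$ as $\epsilon\to0$. This completes the proof of i) and ii).\\

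The solitons just found are of the critical nucleus type, and we claim no stability for them. For iii) we lock a self-focused beam to a weak drive, following the one-dimensional strategy of \cite{kn,bengel}. In two dimensions the Kerr beam is only marginally stable in the linear approximation, and we use the known stabilizing effect of a nonlocal response \cite{nonlocal}.

For $\epsilon<1$ and a small number $\sigma>0$, put
\[
\omega=\frac{\kappa\epsilon}{\sigma},\qquad
S=\frac{\omega}{\kappa|g|h},\qquad
\tau=\frac\omega\gamma,\qquad
\beta=d\omega,\qquad
\delta=\omega-\kappa|g|h .
\]
Write $E=\sqrt S\,\psi$, $\nu=1-S\varphi$ and $E_{\rm in}=\kappa\epsilon\sqrt S\,f$. Measure time in units of $1/\omega$ and length in units of $1/\sqrt\omega$. Then (\ref{red}) becomes exactly
\begin{eqnarray}
\partial_t\psi&=&i(\nabla^2-1+\varphi)\psi+\sigma(f-\psi)-\varphi\psi/h,\nonumber\\
\tau\,\partial_t\varphi&=&-(1+S|\psi|^2-\beta\nabla^2)\varphi+|\psi|^2 .
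\label{scaled}
\end{eqnarray}
We choose $\beta$ small, then $\sigma$, and finally $\mu=(1/h,S,\tau)$. At $\mu=0$ we have $\varphi=R|\psi|^2$ with $R=(1-\beta\nabla^2)^{-1}$. Complex fields are treated as real pairs, with $\langle v,w\rangle={\rm Re}\int v\bar w$.

Consider first $\mu=0$ and $\sigma=0$. The operator $R-1$ has norm $O(\beta)$ from $H^2$ to $L^2$. By the implicit function theorem, $\Phi_3$ continues to a real radial solution $Q$ of $\nabla^2Q-Q+Q\,R(Q^2)=0$. The operators
\[
L_-=1-\nabla^2-R(Q^2),\qquad L_+=L_--2Q\,R(Q\,\cdot\,)
\]
depend continuously on $\beta$ as maps from $H^2$ to $L^2$, and symmetry preserves their zero modes. Hence $L_-\ge0$ with kernel spanned by $Q$, and $L_+$ has one negative eigenvalue and kernel spanned by the $\partial_jQ$. As the ground state of $L_-$, the function $Q$ is positive and decays exponentially.

Let $p$ be the radial solution of $L_+p=Q$. Differentiating the equation satisfied by $rQ(rx)$ at $r=1$ gives
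\[
L_+(Q+x\cdot\nabla Q)=-2Q-2\beta\,Q\,R^2\nabla^2(Q^2).
\]
We pair this with $p$ and use $\langle Q,Q+x\cdot\nabla Q\rangle=0$. At $\beta=0$ we have $p=-(Q+x\cdot\nabla Q)/2$. Since $\int(x\cdot\nabla F)\nabla^2F=0$ for decaying $F$ in the plane,
\begin{equation}
\langle p,Q\rangle=-\beta\langle pQ,R^2\nabla^2(Q^2)\rangle
=-\frac\beta2\int|\nabla(\Phi_3^2)|^2+o(\beta)<0 .
\label{vk}
\end{equation}
This is the Vakhitov--Kolokolov condition. We now fix a small $\beta$ for which it holds.

Next we add loss and drive, still at $\mu=0$. We prescribe the background $\sigma\xi$ with ${\rm Re}\,\xi=-1$, which requires $f=i\xi(1-\sigma^2|\xi|^2)+\sigma\xi$. We seek $\psi=Q+\sigma(\xi+v_1+iv_2)$ with real radial $v_1,v_2\in H^2$ and $v_2\perp Q$. After division by $\sigma$, the stationary equation is smooth in all variables. At $\sigma=0$ it reads
\[
L_+v_1=-R(Q^2)-2Q\,R(Q),\qquad L_-v_2-({\rm Im}\,\xi)\,R(Q^2)=Q .
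\]
The left sides define an invertible linear map of $(v_1,v_2,{\rm Im}\,\xi)$, because $\langle R(Q^2),Q\rangle>0$. So a soliton exists for small $\sigma$, with $\psi=Q+O(\sigma)$ uniformly in $x$ and ${\rm Im}\,f=-1+O(\sigma)$.

Its linearization is ${\cal A}={\cal J}L-\sigma$. Here ${\cal J}$ is the real skew matrix representing multiplication by $-i$, and
\[
Lw=(1-\nabla^2-R|\psi|^2)w-2\psi\,R\,{\rm Re}(\bar\psi w)
\]
is self-adjoint. It differs from $L_0={\rm diag}(L_+,L_-)$ by a bounded operator of norm $O(\sigma)$. Moreover, $L$ is a relatively compact perturbation of the positive, constant coefficient operator belonging to the background. Hence any spectrum of ${\cal J}L$ off the imaginary axis consists of eigenvalues of finite multiplicity.

At $\sigma=0$, zero is an isolated eigenvalue of ${\cal J}L_0$. Its generalized eigenspace $X$ is spanned by the six functions $iQ$, $p$, $\partial_jQ$ and $ix_jQ$. The Jordan chains end there because $\langle p,Q\rangle$ and $\langle x_jQ,\partial_jQ\rangle$ are nonzero. The complementary spectral subspace is $L_0$-orthogonal to $X$. By (\ref{vk}), $X$ contains a negative direction $p$ of $L_0$, and it also contains the whole kernel. Since $L_0$ has only one negative eigenvalue and its essential spectrum starts at 1, it is coercive on the complement.

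For small $\sigma$ the spectral projection changes by $O(\sigma)$, so $L$ remains coercive on the perturbed complement. Now an eigenvector of ${\cal J}L$ with ${\rm Re}\,\lambda\ne0$ makes the Hermitian form of $L$ vanish. The spectrum on the complement is therefore imaginary.

The remaining six dimensions split into three planes, one radial and two of angular order one. On each plane ${\cal J}L$ is Hamiltonian and so has zero trace. Translation invariance gives ${\cal J}L\,\partial_j\psi=\sigma\,\partial_j\psi$, so each nonradial plane carries the eigenvalues $\pm\sigma$.

For the radial plane we use the stationary equation in the form $L(i\psi)=\sigma(f-\psi)$, and pair it with $iQ$. Since $L(iQ)=O(\sigma)$ in both $L^1$ and $L^2$, and $\psi-Q=O(\sigma)$ in $L^\infty$, this gives $\langle L(iQ),iQ\rangle=-\sigma\int Q+O(\sigma^2)$. In the basis formed by the projections of $iQ$ and $p$, the form of $L$ is thus
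\[
\left(\begin{array}{cc}
-\sigma\int Q+O(\sigma^2)&O(\sigma)\\
O(\sigma)&\langle p,Q\rangle+O(\sigma)
\end{array}\right).
\]
This is negative definite for small $\sigma$, so the two radial eigenvalues are also imaginary. We fix such a $\sigma$. The spectrum of ${\cal A}$ then lies in ${\rm Re}\,\lambda\le-\sigma$, except for a double eigenvalue zero due to translations.

It remains to restore $\mu\ne0$. In the stationary problem $\varphi=(1+S|\psi|^2-\beta\nabla^2)^{-1}|\psi|^2\ge0$. We keep the background field fixed by adjusting $f$. Since ${\cal A}$ is invertible on radial functions, the soliton continues to small $1/h$ and $S$.

The limit $\tau\to0$ is singular, so large eigenvalues need a separate estimate. Eliminating the carrier perturbation from the eigenvalue problem of (\ref{scaled}) leaves the operator
\[
{\cal F}(\lambda)=\lambda-A_0-B\,R_\lambda B_1 ,
\]
where
\begin{eqnarray*}
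&&A_0=i(\nabla^2-1+\varphi)-\sigma-\varphi/h,\qquad By=(i-1/h)\psi y,\\
&&R_\lambda=(1+\tau\lambda+S|\psi|^2-\beta\nabla^2)^{-1},\qquad
B_1w=2(1-S\varphi)\,{\rm Re}(\bar\psi w).
\end{eqnarray*}
The real operators $A_0$, $B$ and $B_1$ are complexified here. Let ${\rm Re}\,\lambda\ge-\sigma/2$ and $\tau\sigma\le1$. The following bounds are uniform in $\lambda$ and in small $\mu$.

Because $\beta>0$, the operator $BR_\lambda B_1$ is bounded from $L^2$ to $H^2$. Because $A_0+\sigma$ is dissipative, $(\lambda-A_0)^{-1}$ has norm at most $2/\sigma$ on $L^2$. The identity
\[
(\lambda-A_0)^{-1}=\lambda^{-1}[1+(\lambda-A_0)^{-1}A_0]
\]
shows that its norm from $H^2$ to $L^2$ is $O(1/|\lambda|)$. A Neumann series therefore inverts ${\cal F}(\lambda)$, with a uniform bound, for all $|\lambda|\ge\Lambda$, where $\Lambda$ does not depend on $\mu$.

For $|\lambda|\le\Lambda$, the analytic Fredholm family ${\cal F}(\lambda)$ converges uniformly to $\lambda-{\cal A}$ as $\mu\to0$. By the operator form of Rouch\'e's theorem \cite{gs}, the total multiplicity of eigenvalues in this region remains two. The translations account for both.

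Thus, on the spectral complement of the translation modes, the full linearization has a bounded resolvent in ${\rm Re}\,\lambda\ge-\sigma/2$. On a Hilbert space such a bound implies exponential decay of the semigroup \cite{pruss}. The decay holds in $L^2$, and hence in the domain $H^2$ of the generator.

Write a nearby solution as the soliton shifted by $a(t)$ plus a remainder $w$ in that complement. Since $H^2$ is an algebra, both $\dot a$ and the forcing of $w$ are $O((|a|+\|w\|)\|w\|)$. Variation of constants then gives exponential decay of $w$ and convergence of $a$. The same estimates apply to the background alone, which has no zero modes.

Finally, set $D=\beta\sigma$. The parameter $\mu$ is as small as required when $h\ge h_*$ and $\epsilon\le c_*\min(1,\gamma/\kappa)$. The holding intensity is
\[
Y=\kappa^2\epsilon^2S|f|^2=\frac{|f|^2}{\sigma(1-\epsilon)}\,\frac{\kappa^2\epsilon^3}{h},
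\]
which proves iii).\\

We now apply i) and ii) to the parameters used in \cite{tws}: $\kappa=1.5$, $C\,{\rm Im}(\alpha)=36$, $h=0.02$ and $\gamma=0.1$. Solitons exist only for $P$ below $0.0667$, two thirds of the transparency value. From there to the laser threshold at $P=0.1042$ there are none, at any detuning or illumination.

As $\epsilon$ decreases to $(1+2/\rho)^2$, Eq.~(\ref{Ypm}) gives $Y_\pm\to2\kappa^2(\rho+2)^3/[\rho^2(\rho+1)]$. For $h=0$ this equals the floor $27\kappa^2$ exactly. For the parameters above, the infimum of $Y$ over all detunings and all pumps below threshold lies between $60.72$ and $60.74$.

The edges in (\ref{window}) coincide with the onset of plane wave bistability at optimal detuning, which is classical for passive resonators \cite{ac}. That classical result does not bound solitons, which can exist on a monostable characteristic \cite{fs}. The functional $V$ shows that neither tilted waves, carrier diffusion nor slow carriers can carry solitons past these edges. It also makes precise the argument of \cite{tws} against dissipative solitons above transparency: between transparency and threshold, solitons need $|h|>\sqrt3$.

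Results i) and ii) hold for all material parameters, but iii) is narrower. The constant $h_*$ is not explicit, and the diffusion length must be a fixed small fraction of the soliton width, which grows as $\epsilon^{-1/2}$. We have not proved that stable solitons attain the cube law at fixed $d$, or that they attain the floor below transparency. Low intensity also costs speed, since the relaxation rates in iii) are of order $\kappa\epsilon$. Heating is not part of model (\ref{model}).\\

In summary, we have found exactly which pump rates below the laser threshold admit solitons. Pumping toward transparency cannot bring their holding intensity below $27(1+\eta)^2/(1+h^2)$. Pumping a sufficiently dispersive material toward threshold lowers it without limit, as the cube of the remaining distance and no faster. With strong self-focusing and matched carrier diffusion, this reduction is achieved by stable two-dimensional solitons.

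\end{document}
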